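\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{Spt}
\DeclareMathOperator{\Lip}{Lip}

\title[Intermittency from lower dimensional dissipation]{A short proof of intermittency from lower dimensional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Rosa and Isett proved that an incompressible Euler flow whose dissipation is nontrivial and lower dimensional, in a Lagrangian sense, has structure function exponents of order $p>3$ no larger than those of the $\beta$--model. We give a short, self--contained proof of this theorem for the whole range of parameters. Their Eulerian theorem follows from the same estimate in a few lines.

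The proof writes the energy balance in the frame of the local mean velocity and integrates it along trajectories. It needs no commutator estimates, no singular integrals and no cut--off adapted to the flow.
\end{abstract}

\maketitle

\noindent\textbf{MSC (2020):} 35Q31 - 35D30 - 76F02 - 28A80.

\section{Introduction}

Let $d\geq 2$ and let $\Omega$ be $\T^d$ or $\R^d$. We study weak solutions of the incompressible Euler system
\begin{equation}\label{E}
\left\{\begin{array}{l}
\partial_t v+\dv (v\otimes v)+\nabla \pi=0\\
\dv v=0
\end{array}\right.
\qquad\text{on } U:=\Omega\times(0,T).
\end{equation}
As predicted by Onsager \cite{O49}, solutions in $L^3_t(B^\theta_{3,\infty})$ with $\theta>\frac13$ conserve energy, both globally \cite{CET94} and locally \cite{DR00}. De Rosa and Isett \cite{DI24} showed that the threshold drops below $\frac13$ if regularity is measured in $L^p$, $p>3$, and the dissipation is known to live on a small set. The purpose of this note is to give a simpler proof of their result.

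\subsection{Theoretical background and main result}
Kolmogorov's theory \cite{K41} predicts that the $p$--th moments of velocity increments over a distance $\ell$ scale like $\ell^{\zeta_p}$ with $\zeta_p=p/3$. Measured exponents are smaller for $p>3$, a phenomenon known as intermittency. The $\beta$--model of Frisch, Sulem and Nelkin \cite{FSN78} accounts for it by letting the cascade concentrate on a set of dimension $\gamma<d$. This leads to $\zeta_p=p\theta_p$, where
\[
\theta_p:=\frac13-(d-\gamma)\frac{p-3}{3p}.
\]
The main theorem of \cite{DI24} turns this prediction into an upper bound. Its precise form is Theorem \ref{t:lagr} below.

\begin{theorem}[Rough statement]
Let $p\geq3$. Suppose that the dissipation of an Euler flow is nontrivial, and that its support has dimension at most $\gamma$ when measured along an approximation of the flow. Then the velocity does not belong to $L^p_t(B^\theta_{p,\infty})$ for any $\theta>\theta_p$.
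\end{theorem}

The idea of our proof is as follows. By H\"older's inequality, on a set of volume $\delta^{d-\gamma}$ the velocity increments at scale $\delta$ have $L^3$ norm $O(\delta^\alpha)$, with $\alpha=\theta+(d-\gamma)(\frac13-\frac1p)$. The condition $\theta>\theta_p$ says exactly that $\alpha>\frac13$, so the flow is subcritical in Onsager's sense near the dissipation. By Galilean invariance, the mollified dissipation is a material derivative plus a remainder, both built from increments alone. Integrating along trajectories removes the derivative and involves only points near the dissipation. What is left is $O(\delta^{3\alpha-1}+\delta^\alpha)$.

\subsection{Comparison with the existing literature}
To our knowledge, the only earlier proof of Theorem \ref{t:lagr} is the one in \cite{DI24}. It compares two approximations of the dissipation and expands the cubic flux into commutators. It then uses quadratic and cubic commutator estimates with derivatives, the double regularity of the pressure from \cite{CDF20,Is23}, and a cut--off mollified along the flow. Here the second approximation, the expansion and the commutator estimates are replaced by Lemma \ref{l:identity}, whose remainder is bounded directly by H\"older's inequality. The cut--off is replaced by a change of variables (Lemma \ref{l:traj}). What we need about the pressure is proved from scratch in Lemma \ref{l:pressure}.

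De Rosa, Drivas, Inversi and Isett \cite{DDII25} found a more flexible approach to the Eulerian bound of Theorem \ref{t:eul}, which also reaches the Hausdorff dimension; see also the notes \cite{Dr26}. We do not recover that refinement. Their argument rests on a balance law for $|v-v*\rho_\ell|^2$, together with commutator estimates and the pressure theorem. The flux in that law is as rough as $v$, so testing it requires a bound on the spatial gradient of the cut--off. The Lagrangian hypothesis does not directly supply such a bound, since it does not quantify the Lipschitz constants of the approximating fields.

Several ideas below are borrowed. Once expanded, the identity of Lemma \ref{l:identity} is the balance of subscale kinetic energy, see Germano \cite{G92}, and an equivalent identity appears in \cite{DI24}. Our point is that it is easier to derive and to estimate if it is never expanded. Subtracting a local mean velocity is a standard device in regularity theory, used for instance by Vasseur \cite{V10}. Averaging along the flow comes from \cite{DI24}, where it is applied to the cut--off; we apply it to the equation. Lemma \ref{l:pressure} is a version with smooth kernels of Constantin's argument \cite{C14}, and is related to those of Silvestre \cite{S11} and Isett \cite{Is23}. No result from these works is used in the proofs.

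\section{Precise statements}

\subsection{Local energy balance and Duchon--Robert distribution}
A weak solution is a pair $(v,\pi)\in L^3_{\rm loc}(U)\times L^{3/2}_{\rm loc}(U)$ that solves \eqref{E} in the sense of distributions. For the velocities considered below, the usual pressure given by Riesz transforms is in this class, but any other choice is allowed. The Duchon--Robert distribution \cite{DR00} is defined by
\begin{equation}\label{DR}
\partial_t\frac{|v|^2}{2}+\dv\left(\Big(\frac{|v|^2}{2}+\pi\Big)v\right)=-D .
\end{equation}
We write $S:=\spt D\subset U$. We do not assume that $D$ has a sign, or that it is a measure.

\subsection{Spatial intermittency}
The definitions and theorems of this subsection are those of \cite{DI24}. We write $|A|$ for the space--time Lebesgue measure of $A$ and $\|\cdot\|_p$ for the norm of $L^p(U)$. When $p=\infty$, we read $\frac1p$ as $0$ and $\frac{p-3}{p}$ as $1$. Set
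\[
(S)_\delta:=\{(x+h,t+s):\ (x,t)\in S,\ |h|<\delta,\ |s|<\delta\}.
\]

\begin{theorem}[Eulerian intermittency]\label{t:eul}
Let $p\in[3,\infty]$, $\theta\in(0,1)$, $\gamma\in[0,d]$, and let $v\in L^p((0,T);B^\theta_{p,\infty}(\Omega))$ be a weak solution of \eqref{E}. Suppose that $|M\cap (S)_\delta|\leq C_M\delta^{d-\gamma}$ for every bounded $M\subset U$ and all small $\delta>0$. Then $D\equiv0$ provided that
\[
\frac{2\theta}{1-\theta}>1-(d-\gamma)\frac{p-3}{p}.
\]
\end{theorem}

The exponent $\theta_p$ is reached by using neighbourhoods that move with the fluid. Let $V\in C^0([0,T];\Lip(\Omega))$ be divergence free, and extend it to all times by its values at $t=0$ and $t=T$. Let $\Phi^V_s$ be the flow of the field $(V,1)$ on $\Omega\times\R$. Thus $(\Phi^V_s)_{s\in\R}$ is a group of measure preserving homeomorphisms, and $\Phi_s^V$ increases the time coordinate by $s$. Set
\[
\mathcal L^{V}(S)_{\delta,\tau}:=\{\Phi^V_s(x+h,t):\ (x,t)\in S,\ |h|<\delta,\ |s|<\tau\}.
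\]
The part of this set that lies in $U$ does not depend on the extension of $V$.

\begin{definition}[Lagrangian time stable Minkowski dimension]\label{d:lagr}
Let $v\in L^p(U)$. The set $S$ has Lagrangian dimension at most $\gamma$ relative to $v$, with instability parameters $\beta_1,\beta_2>0$, if for every small $\delta>0$ there is a divergence free $V^\delta\in C^0([0,T];\Lip(\Omega))$ such that
\[
\|v-V^\delta\|_p\leq C\delta^{\beta_1}
\qquad\text{and}\qquad
\big|M\cap\mathcal L^{V^\delta}(S)_{\delta,\delta^{\beta_2}}\big|\leq C_M\,\delta^{d-\gamma}
\]
for every bounded $M\subset U$, with $C$ and $C_M$ independent of $\delta$.
\end{definition}

The following is the main theorem.

\begin{theorem}[Lagrangian intermittency]\label{t:lagr}
Let $p\in[3,\infty]$, $\theta\in(0,1)$, $\gamma\in[0,d]$, and let $v\in L^p((0,T);B^\theta_{p,\infty}(\Omega))$ be a weak solution of \eqref{E}. Suppose that $S$ has Lagrangian dimension at most $\gamma$ relative to $v$, with instability parameters $\beta_1=\theta$ and $\beta_2=1-\theta+\frac{d-\gamma}{p}$. Then $D\equiv0$ provided that
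\[
\theta>\frac13-(d-\gamma)\frac{p-3}{3p}.
\]
\end{theorem}

\section{Notations and main tools}

\subsection{Besov regularity and mollifiers}
We use the Besov assumption only through $v\in L^p(U)$ and the bound on spatial increments
\begin{equation}\label{besov}
\|v(\cdot+h,\cdot)-v\|_p\lesssim|h|^\theta\qquad\text{for }|h|\leq1.
\end{equation}
We may and do assume that $\theta<\frac12$. Indeed, if $\theta\geq\frac12$ we replace it by $\frac25$. This preserves \eqref{besov} and weakens the requirements of Definition \ref{d:lagr}, because $\beta_1$ decreases and $\beta_2$ increases. The inequalities in both theorems remain true because $\frac25>\frac13$.

Fix a radial probability density $\rho\in C^\infty_c(B_1)$ on $\R^d$ and an even probability density $\eta\in C_c^\infty((-1,1))$. We write $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$, and likewise for other kernels. In convolutions, functions on $\T^d$ are regarded as periodic functions on $\R^d$. The symbols $\nabla$, $\dv$ and $\Delta$ act in space only.

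\subsection{Double pressure regularity}
Up to a part that is smooth in space, the pressure is twice as regular as the velocity.

\begin{lemma}\label{l:pressure}
The function $\tilde\pi:=\pi-\pi*\rho$ satisfies $\|\tilde\pi(\cdot+h,\cdot)-\tilde\pi\|_{p/2}\lesssim|h|^{2\theta}$.
\end{lemma}

\begin{proof}
Since $\rho$ is radial, $-y\rho(y)=\nabla\psi(y)$ for some $\psi\in C_c^\infty(B_1)$, namely $\psi(y)=\int_{|y|}^\infty r\rho(r)\,dr$. Hence $\partial_\ell\rho_\ell=-\ell^{-1}\dv(y\rho_\ell)=\ell\,\Delta(\psi_\ell)$, and
\[
\tilde\pi=\int_0^1q_\ell\,d\ell,\qquad q_\ell:=-\ell\,(\Delta\pi)*\psi_\ell .
\]
By \eqref{E}, for almost every $t$ and every constant $a\in\R^d$ we have $-\Delta\pi=\partial_i\partial_j\big((v-a)_i(v-a)_j\big)$. Therefore, for $m=0,1$,
\[
\nabla^mq_\ell(x,t)=\ell\int\nabla^m\partial_i\partial_j\psi_\ell(y)\,\big(v_i(x-y,t)-a_i\big)\big(v_j(x-y,t)-a_j\big)\,dy .
\]
Choosing $a=v(x,t)$ and using \eqref{besov} gives $\|\nabla^mq_\ell\|_{p/2}\lesssim\ell^{2\theta-1-m}$. As $0<\theta<\frac12$, it follows that
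\[
\|\tilde\pi(\cdot+h,\cdot)-\tilde\pi\|_{p/2}\lesssim\int_0^\infty\ell^{2\theta-1}\min\Big\{1,\frac{|h|}{\ell}\Big\}\,d\ell\lesssim|h|^{2\theta}.\qedhere
\]
\end{proof}

\subsection{Integration along trajectories}
The next lemma is the only place where the incompressibility of $V^\delta$ enters. Its constants do not depend on the vector field.

\begin{lemma}\label{l:traj}
Let $V\in C^0([0,T];\Lip(\Omega))$ be divergence free, with flow $\Phi_s=\Phi_s^V$. Let $f\in C^1_c(U)$, $g\in C^0_c(U)$ and $u:=(\partial_t+V\cdot\nabla)f+g$. Let $\tau>0$, and let $L$ be a measurable set that contains $\Phi_s(z)$ whenever $u(z)\neq0$ and $|s|\leq\tau$. Then
\[
\left|\int u\right|\leq\int_L\Big(\frac2\tau|f|+|g|\Big).
\]
\end{lemma}

\begin{proof}
Consider the open set $A:=\bigcup_{0\leq r\leq\tau}\Phi_{-r}(\{u\neq0\})$. For $0\leq s\leq\tau$ we have $\{u\neq0\}\subset\Phi_s(A)\subset L$. Since $\Phi_s$ preserves measure, the first inclusion gives $\int u=\int_Au\circ\Phi_s$. We average over $s\in[0,\tau]$ and use $u\circ\Phi_s=\frac{d}{ds}(f\circ\Phi_s)+g\circ\Phi_s$ to get
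\[
\int u=\frac1\tau\left(\int_{\Phi_\tau(A)}f-\int_Af\right)+\frac1\tau\int_0^\tau\!\!\int_{\Phi_s(A)}g\,\,ds .
\]
The second inclusion now gives the claim.
\end{proof}

\section{Intermittency from lower dimensional spatial dissipation}

Fix $\varphi\in C_c^\infty(U)$ and let $Q:=\spt\varphi$. For $0<\sigma\leq\eps<1$ put
\[
\omega(h,s):=\rho_\eps(h)\eta_\sigma(s),\qquad \bar f:=f*\omega .
\]
Then $\int\varphi\bar D\to\langle D,\varphi\rangle$ as $\eps\to0$, so both theorems follow once we show that $\int\varphi\bar D\to0$. The time scale $\sigma$ serves only to make the averages smooth. It is always chosen last, and so small that $Q\subset\Omega\times(\sigma,T-\sigma)$. Implicit constants may depend on $v,\pi,\varphi$ and on the constants in the hypotheses, but not on $\sigma$, $\eps$, or the parameters $\lambda,\delta$ below.

For space--time points $z$ and $\zeta$, define the velocity fluctuation and its mean energy by
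\[
w_\zeta(z):=v(z-\zeta)-\bar v(z),\qquad k(z):=\frac12\int|w_\zeta(z)|^2\,\omega(\zeta)\,d\zeta .
\]
The function $k=\frac12\big(\overline{|v|^2}-|\bar v|^2\big)$ is smooth.

\begin{lemma}[Energy balance in the local frame]\label{l:identity}
For any vector field $V$, on $\Omega\times(\sigma,T-\sigma)$ we have
\begin{equation}\label{identity}
-\bar D=(\partial_t+V\cdot\nabla)k+F,
\end{equation}
where
\[
F(z):=\int\nabla\omega(\zeta)\cdot\Big[\tfrac12|w_\zeta(z)|^2\big(v(z-\zeta)-V(z)\big)+\big(\pi(z-\zeta)-\pi(z)\big)w_\zeta(z)\Big]\,d\zeta .
\]
\end{lemma}

\begin{proof}
Let $a\in\R^d$ and $c\in\R$ be constants. Subtracting $a$ times the momentum equation from \eqref{DR} and using $\dv v=0$, we find
\[
-D=\partial_t\frac{|v-a|^2}{2}+\dv\left(\frac{|v-a|^2}{2}\,v+(\pi-c)(v-a)\right).
\]
Convolve with $\omega$, evaluate at $z$, and only then choose $a=\bar v(z)$ and $c=\pi(z)$. This gives
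\[
-\bar D(z)=\int\tfrac12|w_\zeta(z)|^2\,\big(\partial_t\omega+V(z)\cdot\nabla\omega\big)(\zeta)\,d\zeta+F(z).
\]
The integral equals $(\partial_t+V\cdot\nabla)k(z)$. Indeed, when we differentiate $k(z)=\frac12\int|v(z')-\bar v(z)|^2\omega(z-z')\,dz'$, the derivative that falls on $\bar v(z)$ is multiplied by $\int(v(z')-\bar v(z))\,\omega(z-z')\,dz'=0$.
\end{proof}

\begin{lemma}[Bounds on small sets]\label{l:bounds}
Let $\eps\in(0,1)$, $\lambda>0$ and $\mu:=\eps^\theta\lambda^{\frac13-\frac1p}$. If $\sigma$ is small enough in terms of $\eps$ and $\lambda$, then for every measurable $N\subset Q$ with $|N|\leq\lambda$ and every $V\in L^3(N)$,
\[
\|k\|_{L^{3/2}(N)}\lesssim\mu^2,\qquad
\|F\|_{L^1(N)}\lesssim\eps^{-1}\mu^2\big(\mu+\|v-V\|_{L^3(N)}\big)+\mu .
\]
\end{lemma}

\begin{proof}
We claim that, for all $\zeta=(h,s)\in\spt\omega$,
\begin{equation}\label{increments}
\|v(\cdot-\zeta)-v\|_{L^3(N)}\lesssim\mu,\qquad\|\pi(\cdot-\zeta)-\pi\|_{L^{3/2}(N)}\lesssim\mu^2+\eps .
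\end{equation}
For $s=0$ this follows by H\"older's inequality from \eqref{besov} and Lemma \ref{l:pressure}; the term $\eps$ accounts for $\pi*\rho$, whose gradient is in $L^{3/2}_{\rm loc}(U)$. Time translations are continuous in $L^3_{\rm loc}$ and in $L^{3/2}_{\rm loc}$. So for small $\sigma$, a further shift by $|s|\leq\sigma$ changes the two norms by at most $\mu$ and $\eps$ respectively. This proves \eqref{increments}.

Averaging the first bound against $\omega$ gives $\|\bar v-v\|_{L^3(N)}\lesssim\mu$, and hence $\|w_\zeta\|_{L^3(N)}\lesssim\mu$. Both estimates now follow from H\"older's inequality, since $\int\omega=1$ and $\int|\nabla\omega|\lesssim\eps^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:eul}}
For small $\delta$ let $\eps=\delta^{\frac1{1-\theta}}<\delta$. Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $(S)_\delta$, supported in $(S)_{3\delta}$, and with $|\partial_t\chi|+|\nabla\chi|\lesssim\delta^{-1}$. Then $\varphi\bar D=\varphi\chi\bar D$. We test \eqref{identity}, for $V=v$, against $\varphi\chi$ and integrate by parts. Lemma \ref{l:bounds} applies to $N=Q\cap(S)_{3\delta}$ with $\lambda=C\delta^{d-\gamma}$, and yields
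\[
\left|\int\varphi\bar D\right|\lesssim\int_N\Big(\frac{k\,(1+|v|)}{\delta}+|F|\Big)
\lesssim\frac{\mu^2\lambda^{\frac13-\frac1p}}{\delta}+\frac{\mu^3}{\eps}+\mu
\lesssim\delta^{\frac{2\theta}{1-\theta}-1+(d-\gamma)\frac{p-3}{p}}+\eps^\theta .
\]
The right hand side tends to $0$ with $\delta$. \qed

\subsection{Proof of Theorem \ref{t:lagr}}
By assumption,
\[
\alpha:=\theta+(d-\gamma)\Big(\frac13-\frac1p\Big)>\frac13 .
\]
For small $\delta$ let $V=V^\delta$ be given by Definition \ref{d:lagr}, let $\Phi_s$ be its flow, and set
\[
\eps=\frac\delta2,\qquad\tau=\delta^{\beta_2}=\delta^{1-\alpha+\frac{d-\gamma}{3}},\qquad L=\mathcal L^V(S)_{\delta,\tau},\qquad N=Q\cap L .
\]
Then $|N|\leq\lambda:=C\delta^{d-\gamma}$, so that $\mu\lesssim\delta^\alpha$ and $\|v-V\|_{L^3(N)}\leq\lambda^{\frac13-\frac1p}\|v-V\|_p\lesssim\delta^\alpha$. For small $\sigma$, Lemma \ref{l:bounds} gives
\begin{equation}\label{final_bounds}
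\|k\|_{L^{3/2}(N)}\lesssim\delta^{2\alpha},\qquad\|F\|_{L^1(N)}\lesssim\delta^{3\alpha-1}+\delta^\alpha .
\end{equation}

We also take $\sigma<\tau/2$ so small that, for $|s|\leq\sigma$, the map $\Phi_s$ moves each point of the compact set $Q$ by less than $\delta/2$ in space. Suppose that $z\in Q$ and $\bar D(z)\neq0$. Then $z=(x+h,t+s)$ with $(x,t)\in S$, $|h|\leq\delta/2$ and $|s|\leq\sigma$. Hence $\Phi_{-s}(z)=(x+h',t)$ with $|h'|<\delta$, and
\[
\Phi_r(z)=\Phi_{r+s}(x+h',t)\in L\qquad\text{for all }|r|\leq\tau/2 .
\]

Now write $X=\partial_t+V\cdot\nabla$. By \eqref{identity}, the function $F$ is continuous and
\[
-\varphi\bar D=X(\varphi k)+\big(\varphi F-kX\varphi\big).
\]
We have just checked that Lemma \ref{l:traj} applies to $u=-\varphi\bar D$, with $\tau/2$ in place of $\tau$. Using \eqref{final_bounds}, $|N|^{1/3}\lesssim\delta^{\frac{d-\gamma}{3}}$ and $\|V\|_{L^3(Q)}\lesssim1$, we obtain
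\begin{align*}
\left|\int\varphi\bar D\right|
&\lesssim\int_N\Big(\frac k\tau+|F|+k\,(1+|V|)\Big)\\
&\lesssim\tau^{-1}\delta^{\frac{d-\gamma}{3}+2\alpha}+\delta^{3\alpha-1}+\delta^\alpha+\delta^{2\alpha}
\lesssim\delta^{3\alpha-1}+\delta^\alpha .
\end{align*}
Since $\alpha>\frac13$, letting $\delta\to0$ gives $\langle D,\varphi\rangle=0$. As $\varphi$ was arbitrary, $D\equiv0$. \qed

\begin{thebibliography}{99}

\bibitem{CDF20} M. Colombo, L. De Rosa and L. Forcella, \emph{Regularity results for rough solutions of the incompressible Euler equations via interpolation methods}, Nonlinearity \textbf{33} (2020); arXiv:1910.00902.

\bibitem{C14} P. Constantin, \emph{Local formulas for the hydrodynamic pressure and applications}, Russian Math. Surveys \textbf{69} (2014); arXiv:1309.5789.

\bibitem{CET94} P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

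\bibitem{DDII25} L. De Rosa, T. D. Drivas, M. Inversi and P. Isett, \emph{Intermittency and dissipation regularity in turbulence}, arXiv:2502.10032.

\bibitem{DI24} L. De Rosa and P. Isett, \emph{Intermittency and lower dimensional dissipation in incompressible fluids}, Arch. Ration. Mech. Anal. \textbf{248} (2024), Paper No. 11; arXiv:2212.08176.

\bibitem{Dr26} T. D. Drivas, \emph{Mathematical theorems on turbulence}, arXiv:2601.09619.

\bibitem{DR00} J. Duchon and R. Robert, \emph{Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations}, Nonlinearity \textbf{13} (2000), 249--255.

\bibitem{FSN78} U. Frisch, P.-L. Sulem and M. Nelkin, \emph{A simple dynamical model of intermittent fully developed turbulence}, J. Fluid Mech. \textbf{87} (1978), 719--736.

\bibitem{G92} M. Germano, \emph{Turbulence: the filtering approach}, J. Fluid Mech. \textbf{238} (1992), 325--336.

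\bibitem{Is23} P. Isett, \emph{Regularity in time along the coarse scale flow for the incompressible Euler equations}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:1307.0565.

\bibitem{K41} A. N. Kolmogorov, \emph{The local structure of turbulence in incompressible viscous fluid for very large Reynolds numbers}, Dokl. Akad. Nauk SSSR \textbf{30} (1941), 301--305.

\bibitem{O49} L. Onsager, \emph{Statistical hydrodynamics}, Nuovo Cimento (9) \textbf{6} (1949), Supplemento, 279--287.

\bibitem{S11} L. Silvestre, \emph{A non obvious estimate for the pressure}, unpublished note (2011).

\bibitem{V10} A. Vasseur, \emph{Higher derivatives estimate for the 3D Navier--Stokes equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 1189--1204.

\end{thebibliography}

\end{document}
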